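\documentclass[11pt]{article}

\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\MST}{\mathrm{MST}}

\begin{document}

\title{Bounded-Angle Spanners: Short Paths without Obtuse Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in $\R^d$. A straight-line graph on $P$ is \emph{non-obtuse} if every two edges with a common endpoint form an angle of at most $\pi/2$. We prove that $P$ always has a non-obtuse spanner of stretch $O(d^{9/2}\log^2 d)$. For fixed $d$, the spanner has $O(n)$ edges and its weight is within a constant factor of that of a minimum spanning tree (MST). No smaller angle permits constant stretch, even in the plane, so the threshold is exactly $\pi/2$ in every dimension $d\ge2$.

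In the language of wireless networks, antennas of angle $\pi/2$ can be oriented once so that \emph{all} distances are preserved up to a constant factor. Earlier constructions were planar, and they preserved hop distances at a single scale chosen in advance.

We also close a known gap for trees in which only the average angle is restricted. Every planar point set has a spanning tree of average angle at most $2\pi/3$ and weight at most $4/3$ times that of an MST. This matches the known lower bound and improves the upper bound of $13/9$.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$, $d\ge 2$, and let $G$ be a graph on $P$ whose edges are segments, weighted by their lengths. Edges may cross or overlap. The graph $G$ is a \emph{$t$-spanner} if every two points $p,q\in P$ are joined by a path of length at most $t|pq|$. It is an \emph{$\alpha$-graph} if every two edges with a common endpoint form an angle of at most $\alpha$, and a $\pi/2$-graph is called \emph{non-obtuse}. We determine the angles $\alpha$ for which every point set has an $\alpha$-graph that is a spanner of constant stretch.

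The question comes from wireless networks. Suppose that each point carries one directional antenna, and that two points communicate when each lies in the beam of the other. In the plane, for $\alpha\le\pi/2$, the $\alpha$-graphs are exactly the graphs whose edges can all be realized with beams of angle $\alpha$.

Connectivity and total weight have been studied extensively in this model. Carmi et al.~\cite{CKLR11} proved that, in the plane, $\pi/3$ is the smallest angle that always allows a connected graph. Fekete and Woeginger~\cite{FW97} showed that a non-obtuse Hamiltonian path always exists. For $\alpha<\pi/2$, every connected $\alpha$-graph may be heavier than an MST by a factor of $\Omega(n)$~\cite{AKM13}. On the other hand, there are spanning trees of weight at most $10\cdot wt(\MST)$ for beams of angle $\pi/2$~\cite{BDM22}, and of weight at most $4\cdot wt(\MST)$ for beams of angle $2\pi/3$~\cite{AK23}.

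Less is known about distances. The closest results concern \emph{antenna conversion}, where a unit disk graph is given, and each of its edges must be replaced by a path of few short edges. Aschner, Katz and Morgenstern~\cite{AKM13} achieve this in the plane for $\alpha=\pi/2$, with $8$ hops and edges of length at most $14\sqrt2$. Bose et al.~\cite{BCDFKM11} treat the variant with one-way links. Such graphs need not be spanners, since two points at distance $10^{-6}$ may be joined only by paths of length about $1$. Nor can one take the union of the solutions for several scales, since each point has just one beam. We have not seen the spanner question treated before, and we know of no earlier constant bound on the stretch for any $\alpha<\pi$. (The opposite constraint, in which all angles must be \emph{large}, was studied by Carmi and Smid~\cite{CS12}.)

A related model allows different beams to have different angles and restricts only their average. Let $A$ be the supremum, over planar point sets, of the weight of the lightest spanning tree of average angle at most $2\pi/3$, divided by $wt(\MST)$. Biniaz, Bose, Lubiw and Maheshwari~\cite{BBLM22} proved that $4/3\le A\le 3/2$. Biniaz, Bose and Devaney~\cite{BBD25} lowered the upper bound to $13/9$, leaving the exact value open.

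\paragraph{Our results.}
Section~\ref{sec:spanner} contains the main theorem: every finite set in $\R^d$ has a non-obtuse spanner of stretch $O(d^{9/2}\log^2 d)$, which, for fixed $d$, has linear size and weight $O(wt(\MST))$. In Section~\ref{sec:conversion}, one level of the same construction solves the antenna conversion problem in every dimension. In Section~\ref{sec:average} we prove that $A=4/3$. Section~\ref{sec:lower} shows that the angle $\pi/2$ in the main theorem cannot be lowered, and that no bound on the degree can be added.

Several ingredients of the spanner construction are known. Assembling a network from small gadgets that can be joined to one another is a technique of~\cite{AKM13,AK17}. There the beams of a gadget cover the plane. We cannot demand this, because short edges may already have determined the beams, and our gadgets instead reserve \emph{ports}, each good for one edge in an arbitrary direction. That farthest points give acute angles is used in~\cite{FW97}, and that a long connected component supplies many nearby points is used in~\cite{BCDFKM11}. We also use a hierarchy of nets, as in~\cite{GGN06}, the shifted grids of Chan~\cite{C98}, and a property of smallest enclosing balls familiar from farthest-neighbor search~\cite{GIV01}.

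\section{$\boldsymbol{\alpha=\pi/2}$}\label{sec:spanner}

{\bf Notation.}
For disjoint nonempty sets $X,Y\subseteq P$, let $\link(X,Y)$ be a longest segment with one endpoint in $X$ and one in $Y$, with ties broken arbitrarily. We call it a \emph{link}, and we call $X$ and $Y$ its \emph{sides}. Every edge that we construct is a link, and we remember its sides. (If a segment is constructed twice, we keep both copies during the analysis.)

A \emph{balanced tree} on $N$ nodes is a rooted binary tree of height $\lfloor\log_2N\rfloor$. Its nodes have degree at most $3$, its root has degree at most $2$, and each of its paths has at most $2\log_2N+1$ nodes.

\begin{claim}\label{clm:link}
Let $xy=\link(X,Y)$, where $x\in X$. Then $\angle x'xy<\pi/2$ for every $x'\in X\setminus\{x\}$.
\end{claim}
\begin{proof}
Otherwise $|x'y|^2\ge|x'x|^2+|xy|^2>|xy|^2$, contrary to the choice of $xy$.
\end{proof}

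Thus a link is compatible with all edges that lie inside one of its sides.

\subsection{Two gadgets}

The first gadget connects any number of sets by a tree of small diameter.

\begin{lemma}[Merging]\label{lem:merge}
Let $\A$ be a nonempty family of disjoint nonempty subsets of $P$. There is a set of links, whose sides are unions of members of $\A$, such that
(i) the links form a non-obtuse graph, and
(ii) after each member of $\A$ is contracted to a node, they form a tree in which every path has at most $d+3$ nodes.
\end{lemma}
\begin{proof}
Let $o$ and $\rho$ be the center and radius of the smallest ball containing all members of $\A$. The center $o$ lies in the convex hull of the points on the boundary of the ball. By Carath\'eodory's theorem, it is a convex combination $\sum_j\lambda_jq_j$ of at most $d+1$ of them. Let $X_1,\ldots,X_s$, $s\le d+1$, be the members of $\A$ that contain the points $q_j$, and let $W$ be their union. Take the links
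\[
\link(X_1\cup\dots\cup X_{j-1},X_j)\ \ \text{for } 2\le j\le s,
\qquad
\link(W,X)\ \ \text{for every other } X\in\A.
\]
Those of the first kind form a tree on $X_1,\ldots,X_s$, and those of the second kind attach leaves to it. This proves (ii).

Two of the links can meet only at a point $z\in W$. If both are of the first kind, then the earlier one lies inside a side of the later one. If they are of different kinds, then the one of the first kind lies inside $W$. In both cases Claim~\ref{clm:link} applies.

It remains to consider two links $zx$ and $zx'$ of the second kind. Since $z$ is a point of $W$ farthest from $x$,
\[
|xz|^2\ \ge\ \sum_j\lambda_j|xq_j|^2\ =\ |xo|^2+\rho^2,
\]
and the same holds for $x'$. As $|xo|,|x'o|\le\rho$, we get
\[
|xx'|^2\le(|xo|+|x'o|)^2\le|xo|^2+|x'o|^2+2\rho^2\le|xz|^2+|x'z|^2 .
\]
Hence $\angle xzx'\le\pi/2$.
\end{proof}

After merging, the union of $\A$ can safely be a side of one more link. The second gadget supports many such links. A \emph{dumbbell with $k$ ports} consists of disjoint nonempty sets $A_0,\ldots,A_k,B_0,\ldots,B_k$, called its \emph{members}. For some $\sigma>0$, the sets $A_j$ lie in a ball of radius $\sigma$, the sets $B_j$ lie in another ball of radius $\sigma$, and the two centers are at least $(1+\sqrt2)\sigma$ apart.

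The \emph{ports} are the sets $U_j=A_j\cup B_j$, $1\le j\le k$. Each port may be a side of at most one link whose other side is disjoint from the dumbbell. This link is the \emph{exit} of the port. The \emph{inner links} of the dumbbell are the following:
\begin{itemize}
\item $\link(A_j,B_j)$, for $0\le j\le k$;
\item for $1\le j\le k$, the link $\link(A_0,B_j)$ if $U_j$ has an exit with an endpoint in $A_j$, and $\link(A_j,B_0)$ otherwise.
\end{itemize}
An exit is determined by its two sides alone, so the inner links may be chosen after all exits are known.

\begin{lemma}[Dumbbell]\label{lem:dumbbell}
(i) The inner links and the exits form no obtuse angle at any point of the dumbbell.
(ii) After each member is contracted to a node, the inner links form a tree in which every path has at most $6$ nodes.
\end{lemma}
\begin{proof}
Let $z$ be a point of the dumbbell. Every inner link at $z$ ends in the opposite ball, whose center is at distance at least $\sqrt2\sigma$ from $z$. It therefore deviates by at most $\pi/4$ from the direction to that center, so two inner links at $z$ form an angle of at most $\pi/2$.

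The ports are disjoint, so at most one exit ends at $z$. Suppose that the exit of $U_j$ does. By the choice of the inner links, the only one that touches the member containing $z$ is $\link(A_j,B_j)$. It lies inside $U_j$, and Claim~\ref{clm:link} applies.

For (ii), the nodes $A_0$ and $B_0$ are adjacent, and each port is a path of two nodes hanging from one of them.
\end{proof}

\subsection{The clusters}

Set $m=3d+7$, $\ell=2m+3$ and $K=20\ell$. Let $\Lambda$ be the smallest integer such that
\[
\Lambda\ge2K\quad\text{and}\quad\Lambda\ge2h,\qquad\text{where } h=2d\log_2(2K\Lambda+1)+d+9 .
\]
Then $K=O(d)$ and $\Lambda,h=O(d\log d)$. Scale $P$ so that all distances exceed $1$, and put $r_i=\Lambda^i$ and $R_i=Kr_i$. An \emph{$i$-component} is a connected component of the graph that joins all pairs of points at distance at most $r_i$.

We partition each $i$-component into \emph{$i$-clusters}, each having one of its points as a \emph{center}. The $0$-clusters are the single points. For $i\ge1$, an $i$-component $\Gamma$ is a union of $(i-1)$-clusters. Among their centers, choose a maximal set with pairwise distances greater than $R_i$. Assign each $(i-1)$-cluster of $\Gamma$ to a chosen point nearest to its center. The $(i-1)$-clusters assigned to a chosen point $c$ are the \emph{children} of a new $i$-cluster, which is their union and has center $c$.

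An $i$-cluster is \emph{closed} if it is a whole $i$-component, and \emph{open} otherwise. In particular, all $0$-clusters are closed. We record two properties.

\medskip
\noindent{\bf Property 1.} An $i$-cluster lies within distance $2R_i\le r_{i+1}$ of its center. This follows by induction, since the centers of its children are within distance $R_i$ of its center, and $2R_{i-1}\le R_i$.

\noindent{\bf Property 2.} The centers of two distinct $i$-clusters are more than $r_i$ apart. If the clusters lie in the same $i$-component, their centers are more than $R_i$ apart.

\begin{claim}\label{clm:supply}
If an open $i$-cluster $C$ has fewer than $m$ open children, then some of its closed children are the members of a dumbbell with $m+3$ ports.
\end{claim}
\begin{proof}
Write $r=r_i$, so that $R_i=20\ell r$. Let $c$ be the center of $C$ and let $\Gamma$ be its $i$-component. Call two $(i-1)$-clusters of $\Gamma$ adjacent if they contain points at distance at most $r$. The resulting graph is connected, and by Property~1 the centers of adjacent clusters are at most $3r$ apart.

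Since $C$ is open, some center in $\Gamma$ is more than $20\ell r$ away from $c$. Follow a simple path towards it, and let $c=u_0,u_1,\ldots,u_p$ be the centers along the path, up to the first one at distance at least $10\ell r$ from $c$. Then $p>3\ell$. The points $u_0,\ldots,u_{p-1}$ are at distance less than $R_i/2$ from $c$, so their clusters are children of $C$.

Put $\sigma=4\ell r$. The $\ell$ children with centers $u_0,\ldots,u_{\ell-1}$ lie within distance $\sigma$ of $c$, and the $\ell$ children with centers $u_{p-\ell},\ldots,u_{p-1}$ lie within distance $\sigma$ of $u_p$. Moreover, $|cu_p|\ge10\ell r>(1+\sqrt2)\sigma$. Each of the two groups contains at least $\ell-(m-1)=m+4$ closed children, which is the number required.
\end{proof}

\subsection{The graph $\boldsymbol G$}

We process the levels $i=1,2,\ldots$, ending with the first one for which $r_i$ is at least the diameter of $P$. The following invariant is maintained: \emph{after level $i$, every open $i$-cluster holds four unused ports, all contained in it, and no other port created so far will be used later.} It is true for $i=0$. Level $i$ has two steps.

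\paragraph{Step 1: inside the clusters.}
Let $C$ be an $i$-cluster. If $C$ is open and has fewer than $m$ open children, form a dumbbell as in Claim~\ref{clm:supply}. The \emph{pieces} of $C$ are its open children and this dumbbell, if it was formed. Let $\A$ be the family of the closed children that are not members of the dumbbell, and let $Z$ be their union.
\begin{itemize}
\item If $\A\ne\emptyset$, add the links of Lemma~\ref{lem:merge}.
\item If there are pieces, arrange them in a balanced tree. For each edge of the tree, add the link between an unused port of one piece and an unused port of the other.
\item If $\A\ne\emptyset$ and there are pieces, add the link between $Z$ and an unused port of the root piece.
\end{itemize}
Each piece spends at most three ports. So an open child keeps at least one port, and the dumbbell keeps at least $m$. Hence, if $C$ is open, at least $m$ ports remain, and $C$ takes $m$ of them. All other unused ports are discarded.

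\paragraph{Step 2: between the clusters.}
Consider $d+1$ axis-parallel grids of half-open cubes of side $5(d+1)R_i$, where grid $j$ is shifted by $5jR_i\cdot(1,\ldots,1)$, for $0\le j\le d$. For each $i$-component and each cell of each grid, arrange in a balanced tree the $i$-clusters of the component whose centers lie in the cell. For each edge of the tree, add the link between unused ports of its two clusters. (Both are open, since they share a component.) A cluster spends at most $3(d+1)=m-4$ ports. It keeps four of the remaining ones and discards the rest, which restores the invariant.

\medskip
After the last level all exits are known, and we add the inner links of all dumbbells. Let $G$ be the resulting graph. The \emph{level} of an inner link is the level at which its dumbbell was formed. The level of any other link is the level at which it was added. Every link of level $i$ lies inside an $i$-component.

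\subsection{$\boldsymbol G$ is a non-obtuse spanner}

\begin{lemma}\label{lem:angles}
The graph $G$ is non-obtuse.
\end{lemma}
\begin{proof}
Fix $z\in P$. For a link $e$ at $z$, let $S(e)$ be its side containing $z$. If $S(e)$ is a port, let $b(e)$ be the level at which its dumbbell was formed. Otherwise, let $b(e)$ be the level of $e$. In either case, $S(e)$ is a union of closed $(b(e)-1)$-clusters.

Let $e$ and $e'$ be two links at $z$, with $i=b(e)\ge b(e')$. Let $X$ be the $(i-1)$-cluster containing $z$. Then $X$ is closed and $X\subseteq S(e)$.

{\bf Case (i):} $b(e')<i$. Suppose that $e'$ has level at least $i$. Then $S(e')$ is a port that was created before level $i$ and used at level $i$ or later. By the invariant, it is contained in an open $(i-1)$-cluster. This is impossible, since it contains $z$. So $e'$ has level at most $i-1$, and it lies inside the $(i-1)$-component of $z$. This component is $X$, so $e'$ lies inside $S(e)$, and Claim~\ref{clm:link} applies.

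{\bf Case (ii):} $b(e')=i$. In Step~1 of level $i$, the cluster $X$ became a member either of a dumbbell or of a family $\A$. In the former case, each of $e,e'$ is an inner link or an exit of that dumbbell, and Lemma~\ref{lem:dumbbell} applies. In the latter case, each of them is either a merging link of $\A$ or the single link with side $Z$. Two merging links are covered by Lemma~\ref{lem:merge}. A merging link and the link with side $Z$ are covered by Claim~\ref{clm:link}.
\end{proof}

\begin{claim}\label{clm:diam}
Any two points of an $i$-cluster are joined in $G$ by a path of length at most $8hR_i$.
\end{claim}
\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Let $C$ be an $i$-cluster with $N$ children. Their centers lie in a ball of radius $R_i=K\Lambda r_{i-1}$ and are more than $r_{i-1}$ apart. Comparing volumes gives $N\le(2K\Lambda+1)^d$.

The links of Step~1 in $C$, together with the inner links of its dumbbell, form a tree on the children of $C$. A path in this tree meets at most $2\log_2N+1$ pieces. At most one of them is a dumbbell, which contributes at most $6$ children. The path also meets at most $d+3$ members of $\A$. So it meets at most $2\log_2N+d+9\le h$ children.

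Each link inside $C$ has length at most $4R_i$. By induction, each child can be crossed at a cost of at most $8hR_{i-1}$, which is at most $4R_i$ since $\Lambda\ge2h$. The total length is at most $8hR_i$.
\end{proof}

\begin{lemma}\label{lem:stretch}
The graph $G$ is a $t$-spanner for $t=K\Lambda h\,(8h+D+4)$, where $D=5(d+1)\sqrt d$.
\end{lemma}
\begin{proof}
Let $p,q\in P$, and choose $i\ge1$ with $r_{i-1}<|pq|\le r_i$. Then $p$ and $q$ lie in the same $i$-component, and the centers $c,c'$ of their $i$-clusters satisfy $|cc'|\le4R_i+r_i<5R_i$. In each coordinate, the hyperplanes of all $d+1$ grids together are spaced $5R_i$ apart. Hence each coordinate separates $c$ from $c'$ in at most one grid, and in some grid they lie in the same cell.

This cell has diameter $DR_i$. By Property~2, it contains at most $(2D+1)^d\le(2K\Lambda+1)^d$ centers of $i$-clusters of the component. So the tree of Step~2 joins the two clusters by a path of at most $h$ clusters. Each link on this path has length at most $(D+4)R_i$. By Claim~\ref{clm:diam}, the distance between $p$ and $q$ in $G$ is at most $h(8h+D+4)R_i$. Finally, $R_i=K\Lambda r_{i-1}<K\Lambda|pq|$.
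\end{proof}

Substituting the values of the parameters gives $t=O(d^{9/2}\log^2d)$.

\paragraph{Size and weight.}
Every subgraph of $G$ is non-obtuse, so we may prune it. Recall that the \emph{greedy $\tau$-spanner} of a finite metric $M$ is built by scanning the pairs in order of nondecreasing distance, and adding a pair $p,q$ as an edge if its distance in the current graph exceeds $\tau M(p,q)$. We use the following known result. If $M$ has $n$ points and doubling dimension $k$, then its greedy $\frac54$-spanner has at most $c_kn$ edges~\cite{S09} and weight at most $c_k$ times that of a minimum spanning tree of $M$~\cite{BLW19}, where $c_k$ depends only on $k$.

Let $M$ be the shortest-path metric of $G$. Since $|pq|\le M(p,q)\le t|pq|$, every ball of $M$ is covered by $(4t+1)^d$ balls of half the radius. Also, a minimum spanning tree of $M$ has weight at most $t\cdot wt(\MST)$.

The greedy $\frac54$-spanner of $M$ is a subgraph of $G$, with the same edge weights. Indeed, suppose that a shortest path from $p$ to $q$ in $G$ has two or more edges. Each of them is scanned before the pair $p,q$, and is by then spanned with stretch $\frac54$. So the pair $p,q$ is rejected. We have proved our main result.

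\begin{theorem}\label{thm:main}
Every set of $n$ points in $\R^d$ has a non-obtuse spanner of stretch $O(d^{9/2}\log^2d)$, with at most $C_d\,n$ edges and weight at most $C_d\cdot wt(\MST)$, where $C_d$ depends only on $d$.
\end{theorem}

\paragraph{Remark.}
For fixed $d$, the construction takes time polynomial in $n$ and in the logarithm of the ratio between the largest and smallest distances, in the real RAM model. The constants have not been optimized and are very large; for $d=2$, Lemma~\ref{lem:stretch} gives $t\approx5\cdot10^{10}$. We do not know the best stretch in the plane, or whether the stretch must grow with $d$.

\section{Antenna conversion in $\boldsymbol{\R^d}$}\label{sec:conversion}

Theorem~\ref{thm:main} controls the length of a path but not its number of edges. At one prescribed scale we can control both the number of edges and their lengths. Let $P$ be given without rescaling. Carry out a single level of the construction, with $r_i=1$ and $R_i=K$, treating each point as a closed child. Then add the inner links of the dumbbells.

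The proof of Claim~\ref{clm:supply} does not use a lower bound on the distances between children, so the construction is well defined. The graph is non-obtuse by Case~(ii) of Lemma~\ref{lem:angles}, and each of its edges has length at most $(D+4)K$.

A cluster now has at most one piece, namely its dumbbell. Hence any two of its points are joined by a path with at most $d+9$ points. If $|pq|\le1$, then, as in Lemma~\ref{lem:stretch}, the clusters of $p$ and $q$ are joined by a path of at most $h$ clusters. So $p$ and $q$ are at most $h(d+9)$ hops apart. This gives the following theorem.

\begin{theorem}
Every finite set in $\R^d$ has a non-obtuse graph with edges of length $O(d^{5/2})$, in which any two points at distance at most $1$ are joined by a path of $O(d^2\log d)$ edges.
\end{theorem}

\section{Average angle $\boldsymbol{2\pi/3}$}\label{sec:average}

In this section $P$ is a set of $n\ge2$ points in the plane. The \emph{span} of a vertex in a spanning tree is the smallest angle of a wedge at that vertex containing all its edges. We seek a light tree whose spans sum to at most $2\pi n/3$. As in~\cite{BBLM22}, we shortcut some vertices of degree two in an MST. The improvement comes from measuring what each shortcut saves, and from dividing the savings almost equally among three candidate sets.

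Root an MST $T$ at a leaf, and let $V_2$ be its set of vertices of degree two. For $v\in V_2$, let $a_v\le\pi$ be its span, and let $w_v$ be the length of the edge to its child. Define the \emph{gain} of $v$ by $g_v=\max\{0,2a_v-\pi\}\le\pi$, and put $g=\sum_{v\in V_2}g_v$. Note that $\sum_{v\in V_2}w_v\le wt(T)$.

\begin{claim}\label{clm:total}
The spans in $T$ sum to at most $\frac{2\pi}{3}(n-2)+\frac g3$.
\end{claim}
\begin{proof}
A vertex of degree $k\ne2$ has span at most $\frac{2\pi}3(k-1)$, since its span is $0$ for $k=1$, at most $\frac{4\pi}3$ for $k=3$, and at most $2\pi$ always. For $v\in V_2$ we have $a_v\le\frac{2a_v+\pi}3\le\frac{2\pi}3+\frac{g_v}3$. The claim follows, because $\sum_v(\deg v-1)=n-2$.
\end{proof}

\begin{claim}\label{clm:shortcut}
Let $S\subseteq V_2$ contain no two vertices adjacent in $T$. Then there is a spanning tree of weight at most $wt(T)+\sum_{v\in S}w_v$, whose sum of spans is smaller than that of $T$ by at least $\sum_{v\in S}g_v$.
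\end{claim}
\begin{proof}
Handle the vertices $v\in S$ with $g_v>0$ one at a time. Let $p$ and $c$ be the parent and the child of $v$ in $T$. Since $p,c\notin S$, the edges at $v$ are still $pv$ and $vc$. Replace $pv$ by $pc$. The result is a spanning tree, and its weight has grown by at most $w_v$.

The span of $v$ drops from $a_v$ to $0$. The span of $p$ grows by at most $\angle vpc$, and that of $c$ by at most $\angle vcp$. These two angles sum to $\pi-a_v$, also when the three points are collinear. So the sum of the spans drops by at least $2a_v-\pi=g_v$.
\end{proof}

To choose $S$, we use the cycle-plus-triangles theorem of Fleischner and Stiebitz~\cite{FS92}. It states that a graph on $3q$ vertices that is the edge-disjoint union of a Hamiltonian cycle and $q$ vertex-disjoint triangles is $3$-colorable. Edge-disjointness is not essential. If a cycle edge coincides with a triangle edge, subdivide the cycle edge by six new vertices, and add one triangle on the three in odd positions and one on the three in even positions.

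\begin{claim}\label{clm:three}
The set $V_2$ can be split into three sets, each containing no two adjacent vertices and having total gain at least $(g-2\pi)/3$.
\end{claim}
\begin{proof}
Assume that $V_2\ne\emptyset$, as otherwise there is nothing to prove. Add at most two dummy elements of gain $0$, so that there are $3q$ elements. The set $V_2$ induces disjoint paths in $T$, so the elements can be arranged in a cycle in which adjacent vertices are consecutive.

Independently of this cycle, sort the gains as $g_1\ge g_2\ge\dots\ge g_{3q}$, and put a triangle on the elements of ranks $3j-2,3j-1,3j$, for each $j$. Take a proper $3$-coloring of the resulting graph. Each color class contains one element of every triangle, so its gain is at least $\sum_jg_{3j}$. Since $g_{3j}\ge g_{3j+1}\ge g_{3j+2}$, we have
\[
g\ \le\ g_1+g_2+3\sum_jg_{3j}\ \le\ 2\pi+3\sum_jg_{3j}.
\]
Deleting the dummy elements gives the required sets.
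\end{proof}

One of the three sets satisfies $\sum_{v\in S}w_v\le wt(T)/3$. Apply Claim~\ref{clm:shortcut} to it. The new tree has weight at most $\frac43wt(T)$, and by Claim~\ref{clm:total} its spans sum to at most $\frac{2\pi}3(n-2)+\frac{2\pi}3<\frac{2\pi}3n$. Together with the bound $A\ge4/3$ of~\cite{BBLM22}, this determines $A$.

\begin{theorem}
Every finite set of points in the plane has a spanning tree of average span at most $2\pi/3$ and weight at most $\frac43\cdot wt(\MST)$. The factor $\frac43$ is best possible.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

We show that Theorem~\ref{thm:main} cannot be strengthened in two natural ways.

\subsection{$\boldsymbol{\alpha<\pi/2}$}

\begin{lemma}
For every $\alpha<\pi/2$ and $t\ge1$, there are three points in the plane on which no $\alpha$-graph is a $t$-spanner.
\end{lemma}
\begin{proof}
Take $a=(-1,0)$, $b=(1,0)$ and $c=(0,y)$, where $y>\max\{t,\tan\alpha\}$. The path $a,c,b$ is longer than $2y>t|ab|$, so every $t$-spanner contains $ab$. It also contains $ac$ or $bc$, and each of these forms the angle $\arctan y>\alpha$ with $ab$.
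\end{proof}

The same example applies to one-way links, where only the outgoing edges of a point must lie in its beam. Both $a\to b$ and $b\to a$ are needed, and some edge must enter $c$. So the threshold is $\pi/2$ in that model too.

\subsection{Bounded degree}

\begin{lemma}
For every $t\ge1$ and $n\ge2$, there are $n$ points on a line on which every non-obtuse $t$-spanner has a vertex of degree $n-1$.
\end{lemma}
\begin{proof}
Place $p_i$ at coordinate $(t+2)^i$, for $1\le i\le n$. For $i\ge2$, a $t$-spanner has a path from $p_i$ to $p_1$ of length less than $t(t+2)^i$. Every point to the right of $p_i$ is farther away than this, so the path begins with an edge to the left. In a non-obtuse graph, $p_i$ then has no edge to the right. Thus $p_1$ is the left endpoint of every edge, and it is adjacent to all other points.
\end{proof}

\end{document}
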